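# Type-II matrices of strongly regular graphs by one multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Godsil classified the type-II matrices $I+xA+y\bar A$ of a primitive strongly regular graph by a computer-assisted elimination. We give a short proof by hand. One multiplication shows that either $x=y$ or $xy-1=(\theta+\tau+1)(x-y)$, and the classification follows by substitution. The same method handles imprimitive graphs. It also gives a computer-free proof that an antipodal distance-regular graph of diameter three has finitely many type-II matrices in its Bose–Mesner algebra, up to scalars.

## 1. Introduction

Let $W$ be a complex $v\times v$ matrix with no zero entry, and let $W^{(-)}$ be its entrywise inverse. Then $W$ is *type II* if $WW^{(-)T}=vI$.

The main classification theorem of Chan and Godsil is the following [3, Theorem 8.1]. Theorem numbers in [3] refer to the arXiv version.

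**Theorem 1 (Chan–Godsil).** *Let $X$ be a primitive strongly regular graph with $v$ vertices, valency $k$ and other eigenvalues $\theta>\tau$. Let $A$ and $\bar A$ be the adjacency matrices of $X$ and its complement. Then $W=I+xA+y\bar A$ is type II if and only if one of the following holds.*

**(a)** $x=y=\frac12\left(2-v\pm\sqrt{v^2-4v}\right)$.

**(b)** *$x=1$, the matrix $\bar A$ is the incidence matrix of a symmetric $(v,\bar k,\lambda)$-design, where $\bar k=v-k-1$, and*
$$y=1+\frac{-v\pm\sqrt{v^2-4(\bar k-\lambda)v}}{2(\bar k-\lambda)}.$$

**(c)** *$x=-1$, the matrix $A$ is the incidence matrix of a symmetric design, and*
$$y=\tfrac12\left(\kappa\pm\sqrt{\kappa^2-4}\right),\qquad \kappa=\frac{2-2\theta\tau-v}{1+\theta\tau}.$$

**(d)** *$x\ne0,\pm1$, the number $x+x^{-1}$ is a zero of $z^2-\alpha z+\beta-2$, where*
$$\alpha=\frac{v(\theta+\tau+1)+(\theta+\tau)^2}{\theta\tau},\qquad
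\beta=\frac{-v-v(1+\theta+\tau)^2+2\theta^2+2\theta\tau+2\tau^2}{\theta\tau},$$
*and*
$$y=\frac1{x-x^{-1}}\left(\frac{\theta\tau x-1}{(\theta+1)(\tau+1)}\,(x+x^{-1}-2+v)-(v-2)x-2\right).$$

### Previous work

The proof in [3] writes the eigenvalue equations as linear equations in $x+x^{-1}$, $y+y^{-1}$ and $x/y+y/x$. It solves them for $y$ and $y^{-1}$ as rational functions of $x$ with cubic numerators, imposes $yy^{-1}=1$, and factors the resulting sextic. The details of these calculations are left to Maple. The case $x=1$ uses a separate theorem on type-II matrices with two distinct entries.

Chan [2] quotes the theorem and uses it to determine which strongly regular graphs give complex Hadamard matrices. Godsil, Mullin and Roy [6] apply that result to quantum walks.

Ikuta and Munemasa [7] develop the linearisation for all symmetric association schemes. They adjoin polynomial relations among the numbers $w_i/w_j+w_j/w_i$ and prove a lemma that recovers the entries $w_i$ from these numbers. They then solve a family of three-class cases using Magma. I know of no earlier proof of Theorem 1 other than the one in [3].

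### What is new

Throughout, put
$$\delta=\theta+\tau+1,\qquad p=\theta\tau,\qquad q=(\theta+1)(\tau+1)=p+\delta .$$
We derive Theorem 1 from the following criterion, which does not need primitivity.

**Theorem 2.** *Let $X$ be a strongly regular graph, neither complete nor edgeless, and let $x,y\neq0$. Then $W=I+xA+y\bar A$ is type II if and only if*
$$x=y\quad\text{or}\quad xy-1=\delta(x-y), \tag{1}$$
*and*
$$p(x-y)^2-x(y-1)^2=vxy. \tag{2}$$

The new point is the splitting in (1), which is hidden once one passes to $x+x^{-1}$ and its companions. It separates case (a) at the outset and leaves an equation linear in $y$, so no sextic arises. It also shows that the formula in (d) is simply
$$y=\frac{\delta x+1}{x+\delta}.$$
Two special cases of this formula appear in [2]: $y=x^{-1}$ for graphs with $\theta+\tau=-1$, and $y=(kx+1)/(x+k)$ for unions of complete graphs. I have not found the general formula in the literature.

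Section 2 contains the whole proof of Theorems 1 and 2. Section 3 is a supplement on the other two families of graphs treated in [3].

## 2. The proof

Let $J$ be the all-ones matrix, and let $U$ be the space of vectors whose entries sum to zero. We use only the following textbook facts about a strongly regular graph [1, §1.3].

- On $U$ the matrix $A$ has exactly two eigenvalues, $\theta>\tau$. In particular, $I$ and $A$ are linearly independent on $U$.
- If $X$ is primitive, meaning that $X$ and its complement are connected, then $\theta>0$ and $\tau<-1$. Hence $p,q\ne0$.
- $A^2=(\delta-1)A-pI+(k+p)J$.

A square $01$-matrix $N$ is the incidence matrix of a symmetric $(v,k,\lambda)$-design when $NN^T=(k-\lambda)I+\lambda J$. By the last fact, $A$ is such a matrix exactly when $\delta=1$, and then $k-\lambda=-p$. Complementation replaces $(\delta,p)$ by $(-\delta,q)$. So $\bar A$ is such a matrix exactly when $\delta=-1$, and then $\bar k-\lambda=-q$.

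### Proof of Theorem 2

The matrix $WW^{(-)T}-vI$ has zero diagonal. If it vanishes on $U$, then each of its rows is constant, and hence zero. So it suffices to test the type-II condition on $U$. (This reduction is also used in [3] and [7].)

The matrix $W$ is symmetric. On $U$ we have $\bar A=-I-A$, and so
$$W=(1-y)I+(x-y)A,\qquad -xy\,W^{(-)}=x(1-y)I+(x-y)A.$$
Multiply these, using $A^2=(\delta-1)A-pI$ on $U$:
$$-xy\,WW^{(-)}=\bigl[x(1-y)^2-p(x-y)^2\bigr]I+(x-y)\bigl[1-xy+\delta(x-y)\bigr]A.$$
Since $I$ and $A$ are independent on $U$, this equals $-vxy\,I$ if and only if (1) and (2) hold. ∎

### Proof of Theorem 1

We solve (1) and (2) in nonzero $x,y$. If $x=y$, then (1) holds and (2) reads $(x-1)^2+vx=0$. This is (a).

Now let $x\ne y$, so that (1) reads
$$(x+\delta)y=\delta x+1. \tag{3}$$

**The case $x=1$.** Equation (3) is $(\delta+1)(y-1)=0$. It says that $\delta=-1$, that is, that $\bar A$ gives a symmetric design. Then $p-1=q=-(\bar k-\lambda)$, and (2) reads
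$$(\bar k-\lambda)(y-1)^2+v(y-1)+v=0.$$
This is (b).

**The case $x=-1$.** Equation (3) is $(\delta-1)(y+1)=0$. It says that $\delta=1$, that is, that $A$ gives a symmetric design. Then $1+p=q\neq0$, and (2) reads
$$(1+p)(y^2+1)=(2-2p-v)y.$$
This is (c).

Each of the three quadratics so far has a nonzero constant term. So, conversely, every pair listed in (a), (b) or (c) is a nonzero solution of (1) and (2).

**The case $x\ne\pm1$.** Here (3) forces $x+\delta\neq0$, since otherwise it reads $0=1-x^2$. Thus
$$y=\frac{\delta x+1}{x+\delta},\qquad x-y=\frac{x^2-1}{x+\delta},\qquad y-1=\frac{(\delta-1)(x-1)}{x+\delta}, \tag{4}$$
and (2) becomes
$$p(x^2-1)^2-(\delta-1)^2x(x-1)^2=vx(x+\delta)(\delta x+1). \tag{5}$$
Divide by $x^2$ and put $z=x+x^{-1}$:
$$p(z^2-4)-(\delta-1)^2(z-2)=v(\delta z+\delta^2+1).$$
This is the quadratic in (d), because $p\alpha=v\delta+(\delta-1)^2$ and $p\beta=2(\delta-1)^2-2p-v(\delta^2+1)$.

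Conversely, let $x\neq0,\pm1$ satisfy (5). If $x=-\delta$, then (5) reads $q(x^2-1)^2=0$, which is false. So $x+\delta\ne0$. Since $x^{-1}$ also satisfies (5), we likewise have $\delta x+1\neq0$. Hence (4) defines a nonzero $y$, and the pair $(x,y)$ satisfies (1) and (2).

It remains to check that this $y$ is the one written in (d). Put $c=(x-y)^2/(xy)=x/y+y/x-2$. Equations (2) and (1) give, respectively,
$$pc=y+y^{-1}-2+v,\qquad \delta c=(x+x^{-1})-(y+y^{-1}). \tag{6}$$
Adding them gives $qc=x+x^{-1}-2+v$. The large bracket in (d) is therefore
$$(px-1)c-(v-2)x-2=x(y+y^{-1})-(c+2)=y(x-x^{-1}),$$
as required. ∎

## 3. Supplement: the other two families

### Imprimitive strongly regular graphs

Up to complementation, these are the graphs $mK_{k+1}$ with $m\ge2$ and $k\ge1$. They are treated in [3, Theorem 8.2] by a second elimination. For $v>4$, the form of the answer below is the one stated in [2, Theorem 2.1].

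**Corollary 3.** *Let $X=mK_{k+1}$ and $x,y\ne0$. Then $I+xA+y\bar A$ is type II if and only if $x+x^{-1}=2-v$ and either $y=x$ or $(x+k)y=kx+1$.*

*Proof.* Here $\theta=k$ and $\tau=-1$, so $\delta=k$ and $q=0$. Condition (1) gives the second equation in (6), and (2) is equivalent to the first. Given (1), condition (2) is therefore equivalent to their sum, which is $0=x+x^{-1}-2+v$. ∎

### Antipodal covers of complete graphs

Let $X$ be an antipodal distance-regular graph of diameter three, with distance matrices $A_1,A_2,A_3$. We use the following standard facts [5]. The vertices fall into $n$ fibres of size $r\geq2$, and two distinct vertices are at distance three exactly when they share a fibre. The edges between any two fibres form a perfect matching. Also
$$A_1^2=(n-1)I+a_1A_1+c_2A_2,\qquad n-2=a_1+(r-1)c_2,$$
with $a_1\ge0$ and $c_2\ge1$. In particular, $n>r$.

Chan and Godsil [3, §9] show that only finitely many matrices $I+xA_1+yA_2+zA_3$ are type II. In their generic case they use Maple to check that two resultants are nonzero, which leaves at most 30 values for each of $x$ and $y$. We prove finiteness by hand and obtain a bound of 20 matrices in total.

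Write $y=xw$. Put $\ell(t)=1+(r-1)t$ and $L(t)=\ell(t)\ell(t^{-1})$, and define two polynomials in $x$:
$$\begin{aligned}
f&=(1-z)(wx^2+z)+(a_1-c_2)z(1-w)x,\\
g&=\ell(w)\ell(z^{-1})x^2+(n-2)L(w)x+\ell(w^{-1})\ell(z).
\end{aligned}$$

**Theorem 4.** *For nonzero $x,w,z$, the matrix $W=I+xA_1+xwA_2+zA_3$ is type II if and only if $(1-w)f=0$, $g=0$ and*
$$z+z^{-1}+(n-1)(w+w^{-1})=n(2-r). \tag{7}$$
*There are at most 20 such matrices.*

*Proof.* **The equations.** As before, it suffices to work on $U$. Write $U=U_1\oplus U_2$, where the vectors in $U_1$ sum to zero on each fibre and those in $U_2$ are constant on each fibre.

On $U_1$ we have $A_3=-I$ and $A_2=-A_1$. So $W=(1-z)I+x(1-w)A_1$, and
$$WW^{(-)}=\bigl[2-z-z^{-1}+(n-1)(2-w-w^{-1})\bigr]I-\frac{(1-w)f}{xwz}A_1 .$$
The matrix $A_1$ is not scalar on $U_1$, because it sends a nonzero vector supported on one fibre to a nonzero vector supported off that fibre. So the condition on $U_1$ is (7) together with $(1-w)f=0$. Note that (7) can be rewritten as
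$$L(z)+(n-1)L(w)=nr. \tag{8}$$

On $U_2$ the matrices $A_1,A_2,A_3$ act as the scalars $-1$, $1-r$, $r-1$. Given (8), the product $WW^{(-)}$ therefore acts as
$$\bigl(\ell(z)-x\ell(w)\bigr)\bigl(\ell(z^{-1})-x^{-1}\ell(w^{-1})\bigr)=nr-g/x.$$
So the remaining condition is $g=0$.

**Finiteness.** We first show that $f$ and $g$ have no common root when $w=1$ and (7) holds. In this case $z+z^{-1}=2-nr$, so $z\neq1$, and $f=(1-z)(x^2+z)$ has degree two. At a common root we have $z=-x^2$, and then (7) and $g=0$ become
$$(x+x^{-1})^2=nr,\qquad (r-2)(x+x^{-1})=r(n-2).$$
Hence $0=n(r-2)^2-r(n-2)^2=(n-r)(4-nr)$. This contradicts $n>r\ge2$.

Let $R(w,z)$ be the resultant of $f$ and $g$, regarded as formal quadratics in $x$. The product $R(w,z)R(w,z^{-1})$ is a polynomial in $w$, $w^{-1}$ and $z+z^{-1}$. Substituting (7) turns it into a Laurent polynomial $S(w)$. By the previous paragraph, $S(1)\ne0$. Every solution with $w\ne1$ has $S(w)=0$, so only finitely many $w$ occur. By (7), each allows at most two values of $z$.

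Each pair $(w,z)$ allows at most two values of $x$. Indeed, if $w\ne1$ and $z\ne1$, then $(1-w)f$ is a nonzero polynomial in $x$. If $w=1$, then $L(w)=r^2$, and if $z=1$, then $(n-1)L(w)=r(n-r)$ by (8). In both of these cases $L(w)\neq0$, so $g$ is a nonzero polynomial in $x$.

**The bound.** We use Bézout's inequality: a linear section of a projective variety of degree $D$ has at most $D$ irreducible components [4, Example 12.3.1].

Consider nonzero $P,Q$ in the span of $I,A_1,A_2,A_3$, each taken up to a scalar. With $\circ$ denoting the entrywise product, the bilinear equations
$$P\circ Q=P_{11}Q_{11}J,\qquad PQ=nr\,P_{11}Q_{11}I$$
define a linear section of the Segre variety $\mathbb P^3\times\mathbb P^3$, which has degree $\binom63=20$. The open part of this section where $P_{11}Q_{11}\neq0$ consists of the pairs $(W,W^{(-)})$ with $W$ as in the theorem. There are finitely many of these, so each is an irreducible component. Hence there are at most 20. ∎

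## References

1. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
2. A. Chan, Complex Hadamard matrices and strongly regular graphs, arXiv:1102.5601.
3. A. Chan and C. Godsil, Type-II matrices and combinatorial structures, *Combinatorica* 30 (2010), 1–24; arXiv:0707.1836.
4. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
5. C. D. Godsil and A. D. Hensel, Distance regular covers of the complete graph, *J. Combin. Theory Ser. B* 56 (1992), 205–238.
6. C. Godsil, N. Mullin and A. Roy, Uniform mixing and association schemes, *Electron. J. Combin.* 24(3) (2017), P3.22; arXiv:1301.5889.
7. T. Ikuta and A. Munemasa, Complex Hadamard matrices contained in a Bose–Mesner algebra, *Spec. Matrices* 3 (2015), 91–110; arXiv:1411.0057.
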